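\documentclass[aps,prx,a4paper,notitlepage,reprint]{revtex4-2}

\usepackage{amsmath,amssymb,amsfonts,bm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\renewcommand{\t}[1]{\mathrm{#1}}
\renewcommand{\eqref}[1]{Eq.~(\ref{#1})}
\newcommand{\secref}[1]{Sec.~\ref{#1}}
\newcommand{\sump}{\sideset{}{'}\sum}

\begin{document}
\title{Prediction-retrodiction measurements for two-way teleportation and optimal state exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous time-non-local measurements are known to move a quantum state from one oscillator to another. We show that, with a different choice of homodyne phases, the same setups exchange the states of the two oscillators. Vacuum probes, constant measurement rates, and final displacements suffice. For a single probe of strength $\Gamma T$, the added noise is $\pi^2/(16\Gamma T)$ in each direction. With a line of transmissivity $\eta$ it can be made $(\pi/4)\sqrt{(1-\eta)/\eta}$. We prove that both values are asymptotically optimal among all linear protocols with a vacuum probe and no quantum memory. The same method lowers the error of one-way teleportation between oscillators probed in parallel by up to a factor of two, down to its exact minimum for linear protocols.
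\end{abstract}

\maketitle

A traveling field carries quantum information in one direction, while an exchange of states needs it carried in both. Measurements can supply what is missing. Vaidman showed that a pair of ``crossed'' time-non-local measurements, each relating the past of one system to the future of the other, swaps the states of two distant systems~\cite{vaidman}. Such measurements prepare a two-time state~\cite{aharonov} rather than an ordinary one. In their original form they are instantaneous and rely on ideally entangled meters.

Fedorov and Zeuthen~\cite{fz} introduced continuous measurements of this kind, which they named prediction-retrodiction or \emph{pretrodiction} measurements. They considered two oscillators in two configurations. In the \emph{sequential} one, a single field passes oscillator 1, then oscillator 2, and ends on a homodyne detector. In the \emph{parallel} one, each oscillator has its own field, and the two outputs meet on a 50:50 beamsplitter followed by two homodyne detectors. For fixed homodyne phases, they found the minimum errors of one-way transfer. Their optimal protocols use a divergent measurement rate and have infinite error in the reverse direction. They left a continuous realization of Vaidman's two-way scheme as an open problem.

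Other routes to a remote swap are known. The closest is that of Muschik \emph{et al.}~\cite{muschik}, who obtained arbitrary quadratic couplings between two position-probed oscillators of different frequencies from one pass of light and real-time feedback. There, the light noise is suppressed by squeezing the input field. A swap can also be composed of remote quantum non-demolition (QND) gates~\cite{filip,yokoyama,notarnicola}, or be mediated by a field that returns to the first system in a loop~\cite{karg1,karg2}. Two-way teleportation has been studied with pre-shared entangled modes~\cite{mishra,nesterova} and with scrambling dynamics~\cite{vikram}. To our knowledge, the smallest exchange error allowed by a given probe strength or line loss has not been determined.

Here we realize the two-way scheme in both configurations of Ref.~\cite{fz} and obtain its errors in closed form. We then prove lower bounds that match these errors to leading order. The bounds hold for all linear protocols with vacuum probes and no quantum memory, pulsed or continuous. They show that exchange is qualitatively harder than one-way transfer: its error cannot fall exponentially with the measurement strength, and it grows as the square root of the loss.

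\paragraph*{State exchange via crossed measurements ---}
Let $\hat b_1$ and $\hat b_2$ be the annihilation operators of the oscillators in the frame rotating at their common frequency $\Omega$. We seek two complex outcomes, extracted from records taken over $[0,T]$, of the form
\begin{subequations}\label{eq:task}
\begin{align}
\mathcal{M}_1&=\hat b_1(T)-e^{i\alpha_1}\hat b_2(0)-\hat\varepsilon_1,\\
\mathcal{M}_2&=\hat b_2(T)-e^{i\alpha_2}\hat b_1(0)-\hat\varepsilon_2.
\end{align}
\end{subequations}
The phases $\alpha_j$ are known constants, and the errors $\hat\varepsilon_j$ contain only input field operators. Displacing each oscillator by $-\mathcal{M}_j$ at $t=T$ gives it the initial operator of the other one, plus noise. The gain is one, so the initial state may be arbitrary, including non-Gaussian or entangled.

With $\langle\abs{\hat\varepsilon}^2\rangle\equiv\langle\hat\varepsilon\hat\varepsilon^\dagger+\hat\varepsilon^\dagger\hat\varepsilon\rangle/2$, the errors in the two directions are $E_{2\to1}=\langle\abs{\hat\varepsilon_1}^2\rangle$ and $E_{1\to2}=\langle\abs{\hat\varepsilon_2}^2\rangle$, and the total error is
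\begin{equation}
E=E_{2\to1}+E_{1\to2}.
\end{equation}
For our protocols the coherent-state fidelities are $1/(1+E_{2\to1})$ and $1/(1+E_{1\to2})$~\cite{hammerer}. Intrinsic decoherence of the oscillators is neglected throughout.

\paragraph*{Continuous measurements ---}
We use the model of Ref.~\cite{fz}. An oscillator couples to its field through a beamsplitter term of amplitude $\mu\ge0$ and a two-mode-squeezing term of amplitude $\nu\ge0$. These define the measurement rate $\Gamma$, the interaction type $\zeta\in[-1,1]$, and the optical damping $\gamma$,
\begin{align}
\Gamma&=\frac{(\mu+\nu)^2}{2},&\zeta&=\frac{\mu-\nu}{\mu+\nu},&\gamma&=2\zeta\Gamma.
\end{align}
A position measurement has $\zeta=0$. Let $\hat X$ and $\hat P$ be the amplitude and phase quadratures of the field, demodulated at $\Omega$. In the rotating-wave approximation, the input-output relations are
\begin{align}\label{eq:io}
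\hat X_\t{out}&=\hat X_\t{in}-i\zeta\sqrt\Gamma\,\hat b,&
\hat P_\t{out}&=\hat P_\t{in}-\sqrt\Gamma\,\hat b,
\end{align}
and the equation of motion can be written as (see SI, \secref{sec:si:eom})
\begin{equation}\label{eq:mixed}
\frac{d\hat b}{dt}=-i\sqrt\Gamma\,\hat X_\t{out}+\zeta\sqrt\Gamma\,\hat P_\t{in}.
\end{equation}
This form, with one output and one input quadrature, has no damping term.

Equation~(\ref{eq:mixed}) suggests detecting a quadrature close to $\hat X_\t{out}$. The record then reveals the back-action force, which can be undone, as in feedback cancellation of back-action~\cite{wiseman} and in remote QND gates~\cite{filip}. In the sequential configuration we therefore detect the amplitude quadrature, where Ref.~\cite{fz} detects the phase quadrature. In the parallel configuration we set the two local oscillators at angles $+\varphi$ and $-\varphi$ from the amplitude quadrature. This is a continuous Bell measurement~\cite{hofer} with the tunable angles familiar from gate teleportation~\cite{ukai}.

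\paragraph*{Optimal state exchange by pretrodiction ---}
In both configurations, eliminating the amplitude quadratures in favor of the records leaves a beamsplitter coupling between the oscillators. Its rate is
\begin{align}\label{eq:g}
g_\t{seq}&=\abs{\zeta_2}\sqrt{\Gamma_1\Gamma_2},&
g_\t{par}&=\sqrt{\Gamma_1\Gamma_2}\,\tan\varphi.
\end{align}
The only other terms are known forces and the input phase noise (see SI, Secs.~\ref{sec:si:seq} and \ref{sec:si:par}). A variant of the sequential scheme, with a $\pi/2$ phase shift between the oscillators, has $g=\sqrt{\Gamma_1\Gamma_2}$ for every $\zeta_2$, including zero.

The measurements~(\ref{eq:task}) are realized whenever the mixing angle $\theta(t)=\int_0^tg\,dt'$ reaches $\pi/2$ at $t=T$. The errors are given by the functional
\begin{equation}\label{eq:J}
J_j[h]=\int_0^T\frac{(\dot h+\zeta_j\Gamma_jh)^2}{2\Gamma_j}\,dt.
\end{equation}
For vacuum inputs, the sequential configuration has
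\begin{align}\label{eq:errSeq}
E_{2\to1}&=J_1[\sin\theta],&E_{1\to2}&=J_1[\cos\theta],
\end{align}
and the parallel one has
\begin{subequations}\label{eq:errPar}
\begin{align}
E_{2\to1}&=J_1[\sin\theta]+J_2[\cos\theta],\\
E_{1\to2}&=J_1[\cos\theta]+J_2[\sin\theta].
\end{align}
\end{subequations}
With constant rates and $g=\pi/(2T)$, the total error is
\begin{equation}\label{eq:E0}
E_0=\sump_j\left(\frac{\pi^2}{8\Gamma_jT}+\frac{\zeta_j^2\Gamma_jT}{2}\right).
\end{equation}
The primed sum runs over the oscillators that receive a fresh probe: $j=1$ in the sequential case and $j=1,2$ in the parallel case.

If these oscillators undergo position measurements, the exchange becomes perfect as $\Gamma_jT\to\infty$. In the sequential case,
\begin{equation}\label{eq:sym}
E_{2\to1}=E_{1\to2}=\frac{\pi^2}{16\,\Gamma_1T}.
\end{equation}
This exceeds the one-way minimum $1/(2\Gamma_1T)$ of Ref.~\cite{fz} only by the factor $\pi^2/8\approx1.23$, and no rate diverges. For $\Gamma_1T=10$, both fidelities are $0.94$. In the parallel case no quantum field connects the oscillators in either direction, so the protocol is a two-way teleportation.

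The errors contain only the phase quadratures of the inputs. The operation is thus an exact swap followed by classical Gaussian displacements. A thermal population $n_\t{in}$ of the inputs multiplies the errors by $2n_\t{in}+1$, and broadband phase squeezing by $r$ multiplies them by $e^{-2r}$.

Error can be moved from one direction to the other by shaping $\theta(t)$. For position measurements and any weight $0<w\le1$, we reach
\begin{equation}\label{eq:tradeoff}
E_{2\to1}+wE_{1\to2}=\sump_j\frac{\ell(w)^2}{2\Gamma_jT},
\end{equation}
where $\ell(w)$ is a quarter of the perimeter of an ellipse with semi-axes $1$ and $\sqrt w$. Here and below, $\Gamma_jT$ stands for $\int_0^T\Gamma_j\,dt$ when the rate varies. As $w\to0$ in the sequential case, $E_{2\to1}\to1/(2\Gamma_1T)$ while $E_{1\to2}$ diverges logarithmically. The one-way result of Ref.~\cite{fz}, with its infinite reverse error, is the endpoint of this trade-off.

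The tunable phase also improves one-way teleportation. For the parallel configuration with fixed phases, Ref.~\cite{fz} needs $\zeta_2=-\zeta_1$ for perfect transfer and obtains the error $[2/(1+\zeta_1^2)]\,\zeta_1/(1-e^{-\gamma_1T})$. In Eqs.~(\ref{eq:errPar}), $\Gamma_2(t)$ and $\theta(t)$ can be chosen independently, and for any $\zeta_2>0$ we can make $J_2[\cos\theta]$ vanish. This gives
\begin{equation}\label{eq:oneway}
E_{2\to1}=\frac{\zeta_1}{1-e^{-\gamma_1T}},
\end{equation}
with $\tan^2\varphi(t)=\zeta_1\zeta_2\coth(\gamma_1t/2)$ and a rate $\Gamma_2(t)$ that diverges at $t=T$, as it does in Ref.~\cite{fz} (see SI, \secref{sec:si:oneway}). Both the matching condition and the factor $2/(1+\zeta_1^2)$ are gone. Perfect parallel teleportation is possible for all $\zeta_1\le0\le\zeta_2$. No linear protocol with the same probe of oscillator 1 has an error below \eqref{eq:oneway} (see SI, \secref{sec:si:boundOneway}).

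\paragraph*{How good can the exchange be? ---}
We compare our protocols with all \emph{linear protocols without quantum memory}, defined by three conditions.

(i) Each oscillator in the primed sum interacts only with its own probe, which enters in the vacuum state. The functions $\Gamma_j(t)$ and $\zeta_j(t)$ are arbitrary.

(ii) The outgoing probes enter an arbitrary linear network with predetermined time-dependent parameters. It may contain beamsplitters, amplifiers, losses, and auxiliary white-noise fields, which may be squeezed or entangled with each other. In the sequential case it also contains oscillator 2, with arbitrary linear couplings and an arbitrary quadratic Hamiltonian. It contains no further oscillators and no delay lines.

(iii) Outputs of the network are measured by homodyne detectors with arbitrary predetermined phases. Linear functionals of the records are used for displacements, at the end or in real time, so that Eqs.~(\ref{eq:task}) hold.

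The bounds below do not use the rotating-wave approximation, so they also cover sequences of pulsed QND gates. Every protocol in this class obeys
\begin{equation}\label{eq:boundS}
E\ge(1-E)\sump_j\frac{\pi^2}{8S_j},
\end{equation}
where $S_j=\int_0^T(\mu_j^2+\nu_j^2)\,dt=\int_0^T(1+\zeta_j^2)\Gamma_j\,dt$ is the total coupling strength. Our protocols with $\zeta_j=0$ attain this bound to leading order. No switching between beamsplitter and two-mode-squeezing interactions can restore the exponential decrease of the one-way error.

If the $\zeta_j$ in the primed sum are constant, and equal in the parallel case, the least possible error $E_\t{min}$ satisfies
\begin{equation}\label{eq:boundE0}
\frac{E_0}{1+E_0}\le E_\t{min}\le E_0.
\end{equation}
For position measurements the interval is narrower,
\begin{equation}\label{eq:boundCubic}
E_0-E_0^3\le E_\t{min}\le E_0.
\end{equation}
At $\Gamma_1T=10$, the sequential protocol is therefore within $1.6\%$ of the optimum. The trade-off~(\ref{eq:tradeoff}) is also asymptotically optimal, since its right-hand side times $1-E$ is a lower bound (see SI, \secref{sec:si:boundS}).

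The bounds have a geometric origin. At time $t$, the two final operators depend on $\hat b_1(t)$ through a pair of coefficients $\bm u(t)\in\mathbb{C}^2$. In an exchange, $\bm u$ turns through a right angle, and turning it adds probe noise. A shortcut near the origin would be cheaper, but oscillator 2 would then have to hold both states at once. Conservation of commutators forbids this and enforces $\abs{\bm u}^2\ge1-E$ (see SI, \secref{sec:si:unitarity}). The best path is therefore close to a quarter circle, which is the path our protocols follow. The argument combines commutator bounds on added noise~\cite{caves} with the path-length reasoning of quantum speed limits~\cite{anandan}.

The absence of memory is essential. With a spare oscillator next to oscillator 2, the two one-way protocols of Ref.~\cite{fz} can be run in turn, with $\zeta_1=1$ and then $\zeta_1=-1$, and both errors are exponentially small.

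Finally, suppose that only a fraction $\eta_j$ of each fresh probe survives after leaving its oscillator. Part of the back-action then goes unrecorded, and the best measurement strength is finite, $\Gamma_jT=\pi/[2\sqrt{\eta_j(1-\eta_j)}]$. With position measurements, our protocols reach
\begin{equation}\label{eq:loss}
E_\t{loss}=\frac{\pi}{2}\sump_j\sqrt{\frac{1-\eta_j}{\eta_j}},
\end{equation}
shared equally between the directions (see SI, \secref{sec:si:loss}). Optimizing over the whole class, with unlimited $\Gamma_j(t)$ and arbitrary $\zeta_j(t)$, gives (see SI, \secref{sec:si:boundLoss})
\begin{equation}\label{eq:boundLoss}
\frac{E_\t{loss}}{1+E_\t{loss}}\le E_\t{min}\le E_\t{loss}.
\end{equation}
Both the square-root law and its coefficient are thus optimal at small loss. By contrast, a lossy line followed by an amplifier carries a single state with the error $(1-\eta)/\eta$. With an ideal detector, our sequential protocol exceeds the classical fidelity $1/2$ in both directions whenever $\eta_1>\pi^2/(16+\pi^2)\approx0.38$.

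\paragraph*{Conclusions and outlook ---}
Vaidman's crossed measurements can be performed continuously, with vacuum light, constant rates, and no real-time feedback. We found the resulting errors and showed that they set the leading-order limit for linear exchange without quantum memory, both at finite measurement strength and at finite loss.

At finite $E_0$ our upper and lower bounds do not coincide, and we have not determined the exact optimum between them. The lower bounds also leave out non-Gaussian or adaptive measurements, and protocols that use a gain below one to exploit prior knowledge of the states. It is open whether photon counting can overcome the square-root law while the couplings remain linear.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\onecolumngrid

\section*{Supplementary Information}

\subsection{The quadratures of the traveling field and the equation of motion}\label{sec:si:eom}

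Let $\hat x,\hat p$ be the lab-frame quadratures of an oscillator, and let $\hat x_\t{in},\hat p_\t{in}$ be the Hermitian quadratures of its input field, with $[\hat x_\t{in}(t),\hat p_\t{in}(t')]=i\delta(t-t')$. In terms of quadratures, the interaction Hamiltonian of Ref.~\cite{fz} is $k(\hat x_\t{field}\,\hat x+\zeta\,\hat p_\t{field}\,\hat p)$, where $k=\mu+\nu=\sqrt{2\Gamma}$. Input-output theory~\cite{gardiner} gives
\begin{align}
\frac{d\hat x}{dt}&=\Omega\hat p-\zeta\Gamma\hat x+k\zeta\,\hat p_\t{in},&
\frac{d\hat p}{dt}&=-\Omega\hat x-\zeta\Gamma\hat p-k\,\hat x_\t{in},\label{eq:si:lab}\\
\hat x_\t{out}&=\hat x_\t{in}+k\zeta\,\hat p,&
\hat p_\t{out}&=\hat p_\t{in}-k\,\hat x.\label{eq:si:labIO}
\end{align}
We define $\hat b=e^{i\Omega t}(\hat x+i\hat p)/\sqrt2$, $\hat X_\t{in(out)}=e^{i\Omega t}\hat x_\t{in(out)}$, and $\hat P_\t{in(out)}=e^{i\Omega t}\hat p_\t{in(out)}$. Without further approximation, Eqs.~(\ref{eq:si:lab}) become
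\begin{equation}\label{eq:si:rot}
\frac{d\hat b}{dt}=-\zeta\Gamma\hat b-i\sqrt\Gamma\,\hat X_\t{in}+\zeta\sqrt\Gamma\,\hat P_\t{in}.
\end{equation}
Dropping the terms proportional to $e^{2i\Omega t}$ in the demodulated Eqs.~(\ref{eq:si:labIO}) yields Eqs.~(\ref{eq:io}). This is the rotating-wave approximation of Ref.~\cite{fz}, valid when $\Omega$ far exceeds all rates and $1/T$. We use it only for the protocols in Secs.~\ref{sec:si:seq}--\ref{sec:si:loss}.

By Eqs.~(\ref{eq:io}), the damping term in \eqref{eq:si:rot} can be absorbed into either quadrature,
\begin{equation}\label{eq:si:mixed}
\frac{d\hat b}{dt}=-i\sqrt\Gamma\,\hat X_\t{out}+\zeta\sqrt\Gamma\,\hat P_\t{in}
=-i\sqrt\Gamma\,\hat X_\t{in}+\zeta\sqrt\Gamma\,\hat P_\t{out}.
\end{equation}
For a vacuum input and any function $h(t)$,
\begin{equation}\label{eq:si:var}
\Big\langle\Big\vert\int h\hat P_\t{in}\,dt\Big\vert^2\Big\rangle
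=\Big\langle\Big\vert\int h\hat X_\t{in}\,dt\Big\vert^2\Big\rangle=\frac12\int\abs{h}^2dt,
\end{equation}
and the symmetrized cross-correlations of the two quadratures vanish. Integrals without limits run over $[0,T]$.

\subsection{The sequential case: state exchange}\label{sec:si:seq}

The output of oscillator 1 is the input of oscillator 2, and the propagation delay is absorbed into the time coordinate of the latter. We write $\hat P_1$ for the input phase quadrature of oscillator 1 and record $m=\hat X_{\t{out},2}$. Equations~(\ref{eq:io}) give
\begin{align}
\hat X_{\t{out},1}&=m+i\zeta_2\sqrt{\Gamma_2}\,\hat b_2,&
\hat P_{\t{in},2}&=\hat P_1-\sqrt{\Gamma_1}\,\hat b_1.
\end{align}
Inserting these in the first form of \eqref{eq:si:mixed}, with $g=\zeta_2\sqrt{\Gamma_1\Gamma_2}$, we find
\begin{align}\label{eq:si:seqEOM}
\frac{d\hat b_1}{dt}&=g\hat b_2+\zeta_1\sqrt{\Gamma_1}\,\hat P_1-i\sqrt{\Gamma_1}\,m,&
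\frac{d\hat b_2}{dt}&=-g\hat b_1+\frac{g}{\sqrt{\Gamma_1}}\hat P_1-i\sqrt{\Gamma_2}\,m.
\end{align}
We take $\zeta_2>0$. For $\zeta_2<0$, replacing $\hat b_2$ by $-\hat b_2$ makes $g$ positive and changes only the sign of the term $\sqrt{\Gamma_2}\,m$.

The coupling is removed by passing to the modes
\begin{align}\label{eq:si:modes}
\hat a_1&=\hat b_1\sin\theta+\hat b_2\cos\theta,&
\hat a_2&=-\hat b_1\cos\theta+\hat b_2\sin\theta,
\end{align}
where $\dot\theta=g$ and $\theta(0)=0$. With the abbreviation $D_j[h]=(\dot h+\zeta_j\Gamma_jh)/\sqrt{\Gamma_j}$, they obey
\begin{align}
\frac{d\hat a_1}{dt}&=D_1[\sin\theta]\,\hat P_1+f_1m,&
f_1&=-i\big(\sqrt{\Gamma_1}\sin\theta+\sqrt{\Gamma_2}\cos\theta\big),\\
\frac{d\hat a_2}{dt}&=-D_1[\cos\theta]\,\hat P_1+f_2m,&
f_2&=i\big(\sqrt{\Gamma_1}\cos\theta-\sqrt{\Gamma_2}\sin\theta\big).
\end{align}
If $\theta(T)=\pi/2$, then $\hat a_1$ runs from $\hat b_2(0)$ to $\hat b_1(T)$, and $\hat a_2$ runs from $-\hat b_1(0)$ to $\hat b_2(T)$. Integration gives Eqs.~(\ref{eq:task}) with $\alpha_1=0$, $\alpha_2=\pi$, and
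\begin{align}
\mathcal{M}_j&=\int f_jm\,dt,&
\hat\varepsilon_1&=\int D_1[\sin\theta]\hat P_1\,dt,&
\hat\varepsilon_2&=-\int D_1[\cos\theta]\hat P_1\,dt.
\end{align}
Equations~(\ref{eq:errSeq}) now follow from \eqref{eq:si:var}. The cross terms cancel in the sum of the two errors,
\begin{equation}\label{eq:si:sum}
J_j[\sin\theta]+J_j[\cos\theta]=\frac12\int\Big(\frac{\dot\theta^2}{\Gamma_j}+\zeta_j^2\Gamma_j\Big)dt.
\end{equation}
For constant rates with $\Gamma_2=\pi^2/(4\zeta_2^2\Gamma_1T^2)$, this is \eqref{eq:E0}. The individual errors are $E_{2\to1}=(E_0+\zeta_1)/2$ and $E_{1\to2}=(E_0-\zeta_1)/2$.

To include $\zeta_2=0$, we shift the field phase by $\pi/2$ between the oscillators, so that $\hat X_{\t{in},2}=-\hat P_{\t{out},1}$ and $\hat P_{\t{in},2}=\hat X_{\t{out},1}$. We then record $m=\hat P_{\t{out},2}=\hat X_{\t{out},1}-\sqrt{\Gamma_2}\,\hat b_2$. The second form of \eqref{eq:si:mixed} gives
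\begin{equation}
\frac{d\hat b_2}{dt}=i\sqrt{\Gamma_2}\,\big(\hat P_1-\sqrt{\Gamma_1}\,\hat b_1\big)+\zeta_2\sqrt{\Gamma_2}\,m.
\end{equation}
The pair $(\hat b_1,-i\hat b_2)$ therefore obeys Eqs.~(\ref{eq:si:seqEOM}) with $g=\sqrt{\Gamma_1\Gamma_2}$ and with $\sqrt{\Gamma_2}\,m$ replaced by $\zeta_2\sqrt{\Gamma_2}\,m$. The errors are unchanged.

For the trade-off at $\zeta_1=0$, let $\rho(\theta)=\sqrt{\cos^2\theta+w\sin^2\theta}$, so that $\ell(w)=\int_0^{\pi/2}\rho\,d\theta$. Then $E_{2\to1}+wE_{1\to2}=\int\rho^2\dot\theta^2/(2\Gamma_1)\,dt$. Choosing $\Gamma_2(t)$ such that $\rho\dot\theta/\Gamma_1$ is constant gives \eqref{eq:tradeoff}, with
\begin{align}
E_{2\to1}&=\frac{\ell(w)}{2\Gamma_1T}\int_0^{\pi/2}\frac{\cos^2\theta}{\rho}\,d\theta,&
E_{1\to2}&=\frac{\ell(w)}{2\Gamma_1T}\int_0^{\pi/2}\frac{\sin^2\theta}{\rho}\,d\theta.
\end{align}
The rates are bounded for every $w>0$. As $w\to0$, both $\ell$ and the first integral tend to one, and the second integral grows as $\frac12\ln(1/w)$.

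\subsection{The parallel case: two-way teleportation}\label{sec:si:par}

The detectors at the sum and difference ports of the beamsplitter give
\begin{equation}
m_\pm=\frac{1}{\sqrt2}\Big[(\hat X_{\t{out},1}\pm\hat X_{\t{out},2})\cos\varphi\pm(\hat P_{\t{out},1}\pm\hat P_{\t{out},2})\sin\varphi\Big].
\end{equation}
From these we form $m_{1,2}=(m_+\pm m_-)/(\sqrt2\cos\varphi)$, that is,
\begin{align}
m_1&=\hat X_{\t{out},1}+\hat P_{\t{out},2}\tan\varphi,&
m_2&=\hat X_{\t{out},2}+\hat P_{\t{out},1}\tan\varphi.
\end{align}
We solve for $\hat X_{\t{out},j}$, use $\hat P_{\t{out},j}=\hat P_j-\sqrt{\Gamma_j}\,\hat b_j$ with $\hat P_j\equiv\hat P_{\t{in},j}$, and insert the result in \eqref{eq:mixed}. With $\hat b_2'=-i\hat b_2$, $\hat P_2'=-i\hat P_2$, and $g=\sqrt{\Gamma_1\Gamma_2}\tan\varphi$,
\begin{align}
\frac{d\hat b_1}{dt}&=g\hat b_2'+\zeta_1\sqrt{\Gamma_1}\,\hat P_1-\frac{g}{\sqrt{\Gamma_2}}\hat P_2'-i\sqrt{\Gamma_1}\,m_1,\\
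\frac{d\hat b_2'}{dt}&=-g\hat b_1+\frac{g}{\sqrt{\Gamma_1}}\hat P_1+\zeta_2\sqrt{\Gamma_2}\,\hat P_2'-\sqrt{\Gamma_2}\,m_2.
\end{align}
The modes~(\ref{eq:si:modes}), with $\hat b_2'$ in place of $\hat b_2$, obey
\begin{align}
\frac{d\hat a_1}{dt}&=D_1[\sin\theta]\hat P_1+D_2[\cos\theta]\hat P_2'-i\sqrt{\Gamma_1}\sin\theta\,m_1-\sqrt{\Gamma_2}\cos\theta\,m_2,\label{eq:si:parA1}\\
\frac{d\hat a_2}{dt}&=-D_1[\cos\theta]\hat P_1+D_2[\sin\theta]\hat P_2'+i\sqrt{\Gamma_1}\cos\theta\,m_1-\sqrt{\Gamma_2}\sin\theta\,m_2.\label{eq:si:parA2}
\end{align}
For $\theta(T)=\pi/2$, the integrals of \eqref{eq:si:parA1} and of $i$ times \eqref{eq:si:parA2} are Eqs.~(\ref{eq:task}) with $\alpha_1=\alpha_2=-\pi/2$. The record terms define $\mathcal{M}_j$ and the field terms define $\hat\varepsilon_j$. The two inputs are independent, which gives Eqs.~(\ref{eq:errPar}).

For constant rates and $\tan\varphi=\pi/(2T\sqrt{\Gamma_1\Gamma_2})$, \eqref{eq:si:sum} yields \eqref{eq:E0}. For $\zeta_1=\zeta_2=0$, the choice $\Gamma_1\propto\rho(\theta)\dot\theta$ and $\Gamma_2\propto\rho(\pi/2-\theta)\dot\theta$, with $\tan\varphi=\dot\theta/\sqrt{\Gamma_1\Gamma_2}$, yields \eqref{eq:tradeoff}.

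\subsection{The parallel case: one-way teleportation}\label{sec:si:oneway}

Let $\Gamma_1$ be constant and $\zeta_2>0$. We choose
\begin{align}
\sin\theta&=\frac{\sinh(\gamma_1t/2)}{\sinh(\gamma_1T/2)},&
\Gamma_2&=\frac{\dot\theta\tan\theta}{\zeta_2}
=\frac{\zeta_1\Gamma_1}{2\zeta_2}\,\frac{\sinh(\gamma_1t)}{\sinh^2(\gamma_1T/2)-\sinh^2(\gamma_1t/2)},
\end{align}
with $\zeta_1=0$ understood as a limit. The rate is non-negative for either sign of $\zeta_1$. The homodyne angle that produces this $\theta(t)$ is given by $\tan^2\varphi=\dot\theta^2/(\Gamma_1\Gamma_2)=\zeta_1\zeta_2\coth(\gamma_1t/2)$. By construction,
\begin{align}
D_2[\cos\theta]&=0,&
D_1[\sin\theta]&=\frac{\zeta_1\sqrt{\Gamma_1}\,e^{\gamma_1t/2}}{\sinh(\gamma_1T/2)}.
\end{align}
Hence $E_{2\to1}=\zeta_1(e^{\gamma_1T}-1)/[4\sinh^2(\gamma_1T/2)]$, which is \eqref{eq:oneway}.

The weights of the raw records $m_\pm$ in \eqref{eq:si:parA1} are bounded on $[0,T]$. The divergence of $\Gamma_2$ is understood as the limit of stopping at $T'\to T$. The leftover term $\hat b_2'(T')\cos\theta(T')$ in $\hat a_1(T')$ then vanishes in mean square, because oscillator 2 is damped and its second moments stay bounded.

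For $\zeta_2=0$, we keep the same $\theta(t)$ and take $\Gamma_2=\dot\theta/\delta$ with a constant $\delta>0$. Then $J_2[\cos\theta]=\pi\delta/8$, and \eqref{eq:oneway} is approached as $\delta\to0$.

\subsection{The effect of loss}\label{sec:si:loss}

Loss after an oscillator mixes its output field $\hat s_\t{out}$ with an independent vacuum field $\hat s_\t{v}$. The transmitted and lost fields are
\begin{align}\label{eq:si:lossBS}
\hat s_\t{t}&=\sqrt\eta\,\hat s_\t{out}+\sqrt{1-\eta}\,\hat s_\t{v},&
\hat s_\t{L}&=\sqrt{1-\eta}\,\hat s_\t{out}-\sqrt\eta\,\hat s_\t{v},
\end{align}
and the same relations hold for each quadrature. For $\zeta=0$, Eqs.~(\ref{eq:io}) and (\ref{eq:mixed}) become
\begin{align}
\frac{d\hat b}{dt}&=-i\sqrt{\eta\Gamma}\,\hat X_\t{t}-i\sqrt{(1-\eta)\Gamma}\,\hat X_\t{L},&
\hat P_\t{t}&=\big(\sqrt\eta\,\hat P_\t{in}+\sqrt{1-\eta}\,\hat P_\t{v}\big)-\sqrt{\eta\Gamma}\,\hat b.
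\end{align}
The bracket and $\hat X_\t{L}=\sqrt{1-\eta}\,\hat X_\t{in}-\sqrt\eta\,\hat X_\t{v}$ are quadratures of two independent vacuum fields. The oscillator thus acts as a lossless one with the rate $\eta\Gamma$, subject to one extra force.

Sections~\ref{sec:si:seq} and \ref{sec:si:par} therefore apply with $\Gamma_j\to\eta_j\Gamma_j$, and the gain remains one. The extra force enters the two modes~(\ref{eq:si:modes}) with weights of magnitude $\sin\theta$ and $\cos\theta$. For constant rates,
\begin{equation}
E=\sump_j\left(\frac{\pi^2}{8\eta_j\Gamma_jT}+\frac{(1-\eta_j)\Gamma_jT}{2}\right),
\end{equation}
with half in each direction. Minimizing over $\Gamma_jT$ gives \eqref{eq:loss}.

In the parallel case, a common detector efficiency can be moved through the beamsplitter and included in $\eta_j$. In the sequential case, a detector efficiency $\eta_\t{d}$ can be compensated by dividing the record by $\sqrt{\eta_\t{d}}$. This adds $(1-\eta_\t{d})(\eta_1\Gamma_1+\Gamma_2)T/(2\eta_\t{d})$ to $E$ in the scheme of Eqs.~(\ref{eq:si:seqEOM}). We do not claim that this last term is optimal.

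\subsection{Constraints on the exchange based on unitarity}\label{sec:si:unitarity}

We now consider any protocol satisfying conditions (i)--(iii). By linearity, a real-time displacement only adds known functionals of the records to later operators and records, so all displacements can be postponed to $t=T$. We collect the final operators in the column $\hat{\bm B}$, with $\hat B_j=\hat b_j(T)-\mathcal{M}_j$, and the errors in the column $\hat{\bm\varepsilon}$. Bold symbols have two components. The lower bounds are trivial for $E\ge1$, so we assume $E<1$.

Fix a time $t$. Integrating the linear equations of motion from $t$ to $T$, and splitting the record integrals at $t$, gives
\begin{equation}\label{eq:si:split}
\hat{\bm B}=\sum_{j=1,2}\big[\bm u_j(t)\,\hat b_j(t)-\tilde{\bm u}_j(t)\,\hat b_j^\dagger(t)\big]-\bm{\mathcal{M}}_{<t}+\hat{\bm\varepsilon}_{>t}.
\end{equation}
Here $\bm{\mathcal{M}}_{<t}$ contains the records taken before $t$. The last term contains the inputs arriving after $t$. Since no other term contains these inputs, it is exactly their contribution to $\hat{\bm\varepsilon}=\hat{\bm\varepsilon}_{<t}+\hat{\bm\varepsilon}_{>t}$. The absence of memory is used here: only two oscillators appear in the sum.

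System operators at time $t$ commute with later inputs and with earlier outputs~\cite{gardiner}. The records commute with later inputs, with each other, and with their adjoints. Consequently $\bm u_j=[\hat{\bm B},\hat b_j^\dagger(t)]$ and $\tilde{\bm u}_j=[\hat{\bm B},\hat b_j(t)]$. By Eqs.~(\ref{eq:task}), $\tilde{\bm u}_j$ vanishes at both ends of the interval, and
\begin{align}\label{eq:si:ends}
\bm u_1(0)&=\begin{pmatrix}0\\e^{i\alpha_2}\end{pmatrix},&
\bm u_1(T)&=\begin{pmatrix}1\\0\end{pmatrix},&
\bm u_2(0)&=\begin{pmatrix}e^{i\alpha_1}\\0\end{pmatrix},&
\bm u_2(T)&=\begin{pmatrix}0\\1\end{pmatrix}.
\end{align}
The matrix of commutators $[\hat{\bm B},\hat{\bm B}^\dagger]$ is the identity $I$. Evaluating it with \eqref{eq:si:split} gives
\begin{align}\label{eq:si:comm}
I&=Q_1+Q_2+K_>,&
Q_j&=\bm u_j\bm u_j^\dagger-\tilde{\bm u}_j\tilde{\bm u}_j^\dagger,&
K_>&=[\hat{\bm\varepsilon}_{>t},\hat{\bm\varepsilon}_{>t}^\dagger].
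\end{align}
At $t=0$ we have $Q_1+Q_2=I$, so $[\hat{\bm\varepsilon},\hat{\bm\varepsilon}^\dagger]=0$. It follows that $K_>=-K_<$ at all times, where $K_<=[\hat{\bm\varepsilon}_{<t},\hat{\bm\varepsilon}_{<t}^\dagger]$.

Any operator obeys $\vert\langle[\hat A,\hat A^\dagger]\rangle\vert\le2\langle\vert\hat A\vert^2\rangle$. Because the inputs are white, $\hat{\bm\varepsilon}_{<t}$ and $\hat{\bm\varepsilon}_{>t}$ are uncorrelated. For any unit vector $\bm z$ we therefore have
\begin{equation}\label{eq:si:kappa}
\vert\bm z^\dagger K_>\bm z\vert
=\frac{\vert\bm z^\dagger K_>\bm z\vert+\vert\bm z^\dagger K_<\bm z\vert}{2}
\le\langle\vert\bm z^\dagger\hat{\bm\varepsilon}_{>t}\vert^2\rangle+\langle\vert\bm z^\dagger\hat{\bm\varepsilon}_{<t}\vert^2\rangle
=\langle\vert\bm z^\dagger\hat{\bm\varepsilon}\vert^2\rangle\le E.
\end{equation}
The last step holds because $E$ is the trace of the positive covariance matrix of $\hat{\bm\varepsilon}$. Let $\kappa\le E$ be the supremum of the left-hand side over $t$ and $\bm z$.

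Choose $\bm z$ orthogonal to $\bm u_2(t)$. Then $\bm z^\dagger Q_2\bm z\le0$, and \eqref{eq:si:comm} implies $\vert\bm z^\dagger\bm u_1\vert^2\ge\bm z^\dagger Q_1\bm z\ge1-\kappa$. Choosing $\bm z$ orthogonal to $\bm u_1(t)$ instead shows that the smaller eigenvalue of $Q_1$ is not positive. The same reasoning applies with the labels interchanged. Writing $\Delta(Q)$ for the difference between the larger and smaller eigenvalues of a Hermitian $2\times2$ matrix, we conclude that for all $t$ and $j=1,2$,
\begin{align}\label{eq:si:key}
\abs{\bm u_j(t)}^2&\ge1-\kappa\ge1-E,&
\Delta\big(Q_j(t)\big)&\ge1-E.
\end{align}

\subsection{Lower bounds at finite measurement strength}\label{sec:si:boundS}

Consider an oscillator with a fresh probe, and drop its index where no confusion arises. The vectors $\bm n_x(t)=[\hat{\bm B},\hat x_\t{in}(t)]$ and $\bm n_p(t)=[\hat{\bm B},\hat p_\t{in}(t)]$ determine the part of the error due to this probe, which is $\int(i\bm n_x\hat p_\t{in}-i\bm n_p\hat x_\t{in})\,dt$. Its contributions to $E$ and to $[\hat{\bm\varepsilon},\hat{\bm\varepsilon}^\dagger]$ are
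\begin{align}\label{eq:si:NK}
N_j&=\frac12\int\big(\abs{\bm n_x}^2+\abs{\bm n_p}^2\big)dt,&
K_j&=i\int\big(\bm n_x\bm n_p^\dagger-\bm n_p\bm n_x^\dagger\big)dt.
\end{align}
All other inputs are independent of the fresh probes. We denote their contributions by $N_\t{o}$ and $K_\t{o}$, so that
\begin{align}\label{eq:si:other}
E&=\sump_jN_j+N_\t{o},&\sump_jK_j&=-K_\t{o},&\abs{\t{tr}\,K_\t{o}}&\le2N_\t{o}.
\end{align}
Taking the commutator of $\hat{\bm B}$ with the adjoint of \eqref{eq:si:rot} gives
\begin{align}\label{eq:si:u}
\dot{\bm u}+\zeta\Gamma\bm u&=\sqrt\Gamma\,\bm d,&
\bm d&=e^{-i\Omega t}(i\bm n_x+\zeta\bm n_p).
\end{align}

\subsubsection{Arbitrary interaction types}
By Eqs.~(\ref{eq:si:ends}), the direction of $\bm u$ in $\mathbb{C}^2\simeq\mathbb{R}^4$ turns through an angle of at least $\pi/2$. The term $\zeta\Gamma\bm u$ does not change this direction. Using Eqs.~(\ref{eq:si:key}), the inequality $\abs{\bm d}^2\le(1+\zeta^2)(\abs{\bm n_x}^2+\abs{\bm n_p}^2)$, and the Cauchy-Schwarz inequality, we obtain
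\begin{equation}
\frac\pi2\le\int\frac{\sqrt\Gamma\abs{\bm d}}{\abs{\bm u}}\,dt\le\sqrt{\frac{2N_jS_j}{1-E}}.
\end{equation}
Thus $N_j\ge(1-E)\pi^2/(8S_j)$, and summing over the probes proves \eqref{eq:boundS}.

\subsubsection{Constant interaction type}
Let $\tau=\int_0^t\Gamma\,dt'$, and let a prime denote $d/d\tau$. The path $\bm u$ stays outside the ball of radius $\sqrt{1-\kappa}$, so its length is at least $(\pi/2)\sqrt{1-\kappa}$. For constant $\zeta$, the cross term in $\abs{\bm u'+\zeta\bm u}^2$ is $\zeta(\abs{\bm u}^2)'$, and it integrates to zero by Eqs.~(\ref{eq:si:ends}). Hence
\begin{equation}\label{eq:si:dLower}
\int\abs{\bm d}^2dt\ge\int_0^{\Gamma T}\big(\abs{\bm u'}^2+\zeta^2\abs{\bm u}^2\big)d\tau
\ge(1-\kappa)\Big(\frac{\pi^2}{4\Gamma T}+\zeta^2\Gamma T\Big).
\end{equation}
On the other hand, expanding $\abs{\bm d}^2$ gives
\begin{equation}\label{eq:si:dUpper}
\int\abs{\bm d}^2dt=\int\big(\abs{\bm n_x}^2+\zeta^2\abs{\bm n_p}^2\big)dt+\zeta\,\t{tr}\,K_j\le2N_j+\zeta\,\t{tr}\,K_j.
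\end{equation}
If the fresh probes share the same $\zeta$, Eqs.~(\ref{eq:si:other}) and $\abs{\zeta}\le1$ show that the right-hand sides of \eqref{eq:si:dUpper} sum to at most $2E$. Therefore $E\ge(1-E)E_0$, which proves \eqref{eq:boundE0}.

\subsubsection{Position measurements}
For $\zeta=0$, only $\bm n_x$ moves $\bm u$. Let $N_x$ be the sum of $\frac12\int\abs{\bm n_x}^2dt$ over the fresh probes. Equation~(\ref{eq:si:dLower}) gives $N_x\ge(1-\kappa)E_0$.

We can now sharpen \eqref{eq:si:kappa}. By the form of $K_j$ in Eqs.~(\ref{eq:si:NK}), each fresh probe contributes at most
\begin{equation}
\int\abs{\bm n_x}\abs{\bm n_p}\,dt\le\frac12\int\big(\delta\abs{\bm n_x}^2+\delta^{-1}\abs{\bm n_p}^2\big)dt
\end{equation}
to $(\vert\bm z^\dagger K_>\bm z\vert+\vert\bm z^\dagger K_<\bm z\vert)/2$, for any $0<\delta<1$. The other inputs contribute at most $N_\t{o}$. Hence $\kappa\le\delta N_x+(E-N_x)/\delta$, and
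\begin{equation}
E_0\le N_x+\kappa E_0\le(1+\delta E_0)N_x+\frac{E_0}{\delta}(E-N_x).
\end{equation}
We fix $\delta$ by $\delta/(1-\delta^2)=E_0$. Both coefficients then equal $1/(1-\delta^2)$, so $E\ge E_0(1-\delta^2)$. Since $\delta\le E_0$, this proves \eqref{eq:boundCubic}.

For the trade-off, let $u^{(1)}$ and $u^{(2)}$ be the components of $\bm u$. By \eqref{eq:si:u}, the probe contributes at least
\begin{equation}
\frac12\int_0^{\Gamma T}\big(\vert u^{(1)\prime}\vert^2+w\vert u^{(2)\prime}\vert^2\big)d\tau\ge\frac{L^2}{2\Gamma T}
\end{equation}
to $E_{2\to1}+wE_{1\to2}$, where $L$ is the length of the planar curve $(\vert u^{(1)}\vert,\sqrt w\,\vert u^{(2)}\vert)$. This curve joins the two positive coordinate axes. By Eqs.~(\ref{eq:si:key}), it avoids the interior of the ellipse with semi-axes $\sqrt{1-E}$ and $\sqrt{w(1-E)}$. The nearest-point projection onto the filled ellipse does not increase lengths, and it maps the curve to a boundary path joining two adjacent vertices. Hence $L\ge\sqrt{1-E}\,\ell(w)$, and
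\begin{equation}
E_{2\to1}+wE_{1\to2}\ge(1-E)\sump_j\frac{\ell(w)^2}{2\Gamma_jT}.
\end{equation}

\subsection{The lower bound at finite loss}\label{sec:si:boundLoss}

We again consider one oscillator with a fresh probe, now followed by the loss~(\ref{eq:si:lossBS}), and allow arbitrary $\Gamma(t)$ and $\zeta(t)$. We define $\bm v_x=[\hat{\bm B},\hat x(t)]$ and $\bm v_p=[\hat{\bm B},\hat p(t)]$ for the oscillator, and $\bm r_x=[\hat{\bm B},\hat x_\t{out}(t)]$ and $\bm r_p=[\hat{\bm B},\hat p_\t{out}(t)]$ for its output field. Equations~(\ref{eq:si:labIO}) give
\begin{align}\label{eq:si:rn}
\bm r_x-\bm n_x&=k\zeta\bm v_p,&\bm r_p-\bm n_p&=-k\bm v_x.
\end{align}
The lost field is an undetected output, so it commutes with $\hat{\bm B}$. By Eqs.~(\ref{eq:si:lossBS}), the commutators of $\hat{\bm B}$ with the quadratures of $\hat s_\t{v}$ are then $\sqrt\lambda\,\bm r_x$ and $\sqrt\lambda\,\bm r_p$, where $\lambda=(1-\eta)/\eta$. With $n=(\bm n_x,\bm n_p)$ and $r=(\bm r_x,\bm r_p)$, the probe and its loss port together contribute $\frac12\int(\abs{n}^2+\lambda\abs{r}^2)\,dt$ to $E$.

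At each time, we split every vector in $\mathbb{C}^2\simeq\mathbb{R}^4$ into its part in the real span of $\bm v_x$ and $\bm v_p$, marked $\parallel$, and the orthogonal remainder, marked $\perp$. Equations~(\ref{eq:si:rn}) imply $r^\perp=n^\perp$. Minimizing over $n^\parallel$ at fixed $r-n$, we find
\begin{equation}\label{eq:si:lossCost}
\abs{n}^2+\lambda\abs{r}^2
=(1+\lambda)\vert n^\perp\vert^2+\vert n^\parallel\vert^2+\lambda\vert n^\parallel+(r-n)\vert^2
\ge\frac{\vert n^\perp\vert^2}{\eta}+(1-\eta)\abs{r-n}^2
\ge2\sqrt\lambda\,\vert n^\perp\vert\abs{r-n}.
\end{equation}

It remains to bound the integral of the last product from below. Define the Hermitian matrix $\bm y\wedge\bm z=i(\bm y\bm z^\dagger-\bm z\bm y^\dagger)$. This product is antisymmetric and bilinear over the reals. The matrix has one non-negative and one non-positive eigenvalue, and its trace norm is at most $2\abs{\bm y}\abs{\bm z}$, so $\Delta(\bm y\wedge\bm z)\le2\abs{\bm y}\abs{\bm z}$.

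Since $\bm u=e^{-i\Omega t}(\bm v_x-i\bm v_p)/\sqrt2$ and $\tilde{\bm u}=e^{i\Omega t}(\bm v_x+i\bm v_p)/\sqrt2$, the matrix in Eqs.~(\ref{eq:si:comm}) is $Q=\bm v_x\wedge\bm v_p$. Equations~(\ref{eq:si:lab}) then give
\begin{equation}\label{eq:si:Qdot}
\dot Q=-2\zeta\Gamma Q+k\big(\zeta\,\bm n_p\wedge\bm v_p-\bm v_x\wedge\bm n_x\big)
=\beta Q+k\big(\zeta\,\bm n_p^\perp\wedge\bm v_p-\bm v_x\wedge\bm n_x^\perp\big).
\end{equation}
The terms with $\Omega$ vanish by antisymmetry. The parallel parts of $\bm n_x$ and $\bm n_p$ give real multiples of $Q$, which are collected with the damping in $\beta(t)$.

Let $\vec q=\t{tr}(Q\vec\sigma)$, where $\vec\sigma$ denotes the Pauli matrices. Its length is $\Delta(Q)\ge1-E$. By Eqs.~(\ref{eq:si:ends}), $Q(0)$ and $Q(T)$ are projectors onto orthogonal vectors, so $\vec q(T)=-\vec q(0)$. The direction of $\vec q$ thus turns through an angle of at least $\pi$, and the term $\beta Q$ does not contribute to the turning. Therefore
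\begin{equation}
\pi\le\frac{2}{1-E}\int k\big(\abs{\zeta}\vert\bm n_p^\perp\vert\abs{\bm v_p}+\vert\bm n_x^\perp\vert\abs{\bm v_x}\big)dt
\le\frac{2}{1-E}\int\vert n^\perp\vert\abs{r-n}\,dt,
\end{equation}
where the last step uses Eqs.~(\ref{eq:si:rn}) and the Cauchy-Schwarz inequality. Together with \eqref{eq:si:lossCost}, this shows that the probe and its loss port contribute at least $(1-E)(\pi/2)\sqrt\lambda$ to $E$. The contributions of different probes add. Hence $E\ge(1-E)E_\t{loss}$, which proves \eqref{eq:boundLoss}.

\subsection{The lower bound for one-way teleportation}\label{sec:si:boundOneway}

Here only the first of Eqs.~(\ref{eq:task}) is required. We assume that oscillator 1 interacts only with a vacuum probe of constant type $\zeta_1$. The rest of the linear protocol is arbitrary and may include quantum memories, whose initial operators are counted among the other inputs.

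The scalar $u=[\hat B_1,\hat b_1^\dagger(t)]$ obeys the first component of \eqref{eq:si:u}, with $u(0)=0$ and $u(T)=1$. Since $\hat B_1$ and $\hat b_2(0)$ are both annihilation operators, $[\hat\varepsilon_1,\hat\varepsilon_1^\dagger]=0$. The scalar versions of Eqs.~(\ref{eq:si:other}) and (\ref{eq:si:dUpper}), with every input except this probe counted as ``other,'' then give $\int\abs{d}^2dt\le2E_{2\to1}$. Finally, the Cauchy-Schwarz inequality gives
\begin{equation}
e^{\gamma_1T}=\Big\vert\int_0^{\Gamma_1T}e^{\zeta_1\tau}(u'+\zeta_1u)\,d\tau\Big\vert^2
\le\frac{e^{\gamma_1T}-1}{2\zeta_1}\int\abs{d}^2dt.
\end{equation}
Thus $E_{2\to1}\ge\zeta_1/(1-e^{-\gamma_1T})$, and the protocol of \secref{sec:si:oneway} attains the minimum.

\end{document}
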